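\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\zb}{\boldsymbol{\zeta}}
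\newcommand{\tb}{\boldsymbol{\theta}}
\newcommand{\eps}{\epsilon}
\newcommand{\BER}{\mathrm{BER}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.}

\title{An Elementary Proof of the BER Formula for the Box Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the box relaxation decoder, which estimates a signal $\x_0\in\{\pm1\}^n$ from $m$ noisy Gaussian measurements by solving least squares over $[-1,1]^n$ and taking signs. Thrampoulidis, Abbasi, Xu and Hassibi found its limiting bit error probability for $m/n\to\delta>1/2$ by means of the Convex Gaussian Min-max Theorem. We give a short, self-contained proof that needs no Gaussian process theory, minimax theorem or auxiliary optimization. On each face of the box, the optimality conditions have an explicit law involving two chi variables. A one-line bound on their density, summed over the faces, compares the decoder with a vector of iid clipped Gaussians. Hoeffding's inequality then gives the formula, together with exponential concentration of the bit error rate.
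\end{abstract}

\section{Introduction}

Detecting a binary (BPSK) vector from noisy linear measurements is a basic task in multi-antenna communication. Since a search over $\{\pm1\}^n$ is too expensive for large $n$, it is common to optimize over the box $[-1,1]^n$ and round the result. The exact large-system error probability of this decoder was found by Thrampoulidis, Abbasi, Xu and Hassibi \cite{TAXH}, who outlined a proof. A full proof appeared in \cite{TXH}.

The solution of the relaxed problem has no closed form, and existing analyses reach it indirectly, through Gaussian comparison \cite{TAXH,TXH} or leave-one-out approximation \cite{HL}. It does have a closed form once we know which face of the box contains it. In this paper we simply add up the contributions of the $3^n$ faces. We bound each one by an integral of probabilities that a clipped Gaussian vector lies in the \emph{same} face, so the number of faces costs nothing.

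The model is fixed below. Section \ref{sec:result} states the theorem and discusses earlier work, Section \ref{sec:proof} contains the complete proof, and Section \ref{sec:conc} records two consequences.

\subsection{Setup}

We observe $\A$ and $\y=\A\x_0+\z\in\R^m$, where $\x_0\in\{\pm1\}^n$ is fixed. The entries of $\A\in\R^{m\times n}$ are $\Nn(0,1/n)$, those of $\z$ are $\Nn(0,\sigma^2)$ with $\sigma>0$, and all are independent. We write $\SNR=1/\sigma^2$.

\head{The decoder}
The Box Relaxation Optimization (BRO) returns $\x^*$, where
\begin{equation}\label{eq:algo}
\hat\x\in\arg\min_{\x\in[-1,1]^n}\|\y-\A\x\|,\qquad \x^*=\sign(\hat\x).
\end{equation}
The norm is Euclidean. If there are several minimizers, any measurable choice is allowed.

\head{Performance measures}
The bit error rate and the bit error probability are
\[
\BER:=\frac1n\,\#\{i:\x^*_i\ne\x_{0,i}\},\qquad P_e:=\E[\BER].
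\]
We count $\hat\x_i=0$ as an error; this convention will be seen to be immaterial.

\section{Main Result}\label{sec:result}

Let $p$ be the standard normal density and $Q(t)=\int_t^\infty p(h)\dd h$.

\begin{thm}[$P_e$ of the BRO \cite{TAXH,TXH}]\label{thm:main}
Let the $\SNR$ be fixed and let $m/n\to\delta\in(\frac12,\infty)$. The function
\begin{equation}\label{eq:f}
f(\tau):=\frac\tau2\Big(\delta-\frac12\Big)+\frac{1/\SNR}{2\tau}+\frac\tau2\int_{2/\tau}^\infty\Big(h-\frac2\tau\Big)^2p(h)\dd h
\end{equation}
has a unique minimizer $\tau_*$ on $(0,\infty)$, and
\[
\lim_{n\to\infty}P_e=Q(1/\tau_*).
\]
Moreover, for every $\eps>0$, the probability that $|\BER-Q(1/\tau_*)|>\eps$ is exponentially small in $n$.
\end{thm}

\subsection{Remarks}

\noindent\textbf{Two signs in the formula}.
In the arXiv text of \cite{TAXH}, the last term of \eqref{eq:f} is printed as $-\frac\tau2\int_{2/\tau}^\infty(h+\frac2\tau)^2p(h)\dd h$. This is a misprint: for $\delta<1$ the printed objective tends to $-\infty$ as $\tau\to\infty$. The function \eqref{eq:f} is the limit of the auxiliary objective derived in that paper. It is also the function used in \cite{HL} and, up to a factor of $2$, in the journal version \cite{TXH}.

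\head{Earlier proofs}
The proof in \cite{TAXH,TXH} rests on the Convex Gaussian Min-max Theorem \cite{TOH}, which, following Stojnic \cite{Sto}, combines Gordon's inequality \cite{Gor} with minimax duality. To use it, one finds the limiting cost of a random auxiliary optimization and shows that the cost rises when the typical vectors are excluded. In \cite{TXH} this is done for Lipschitz statistics of the solution, and the $\BER$ is then reached by approximation. Hu and Lu \cite{HL} develop a leave-one-out analysis, which is more involved and yields finer results on the number of errors.

The proof below uses none of this machinery. It needs textbook facts about Gaussian vectors, and Hoeffding's inequality \cite{Hoe}: an average of $n$ iid variables with values in an interval of length $\ell$ deviates from its mean by $\eps$ or more with probability at most $2e^{-2n\eps^2/\ell^2}$. No uniform convergence or stability of minimizers is required, and the error indicator is treated directly.

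\head{Sources of the ideas}
The clipped Gaussian vector that serves as our model is the one identified in \cite{TAXH}. Locating a minimizer by a first-moment bound on stationary points is the Kac--Rice strategy, applied to empirical risks in \cite{MBB}. The closest work in this direction is that of Asgari, Montanari and Saeed \cite{AMS}. They show that the strategy is sharp for smooth convex problems, by estimating a random determinant and analyzing a rate function. Our sum over faces is an elementary relative of that approach, in which neither step arises.

Zhou \cite{Zhou} used the optimality conditions to obtain the joint law of the LASSO and its subgradient for a fixed design. Decompositions by faces into chi variables are familiar from conic geometry; see \cite{MT}. Facts (i) and (ii) below are classical, and (ii) underlies the usual analysis of zero-forcing, recalled in \cite{TXH}. Lemma \ref{lem:wendel} is a form of Wendel's theorem \cite{Wen}, which Donoho and Tanner \cite{DT} applied to orthants and boxes. What we believe to be new is Lemma \ref{lem:comp} and the proof of Theorem \ref{thm:main} that it provides.

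\section{Proof}\label{sec:proof}

\noindent\textbf{The error vector}.
Put $\w_i:=1-\x_{0,i}\x_i$ and
\[
\G:=\sqrt n\,\A\,\mathrm{diag}(\x_0),\qquad \zb:=-\sqrt n\,\z,\qquad s^2:=n\sigma^2 .
\]
Then $\G$ has iid standard normal entries, $\zb\sim\Nn(0,s^2\Id_m)$ is independent of $\G$, and \eqref{eq:algo} becomes
\[
\hat\w\in\arg\min_{\w\in[0,2]^n}\|\zb-\G\w\|,\qquad \BER=\frac1n\,\#\{i:\hat\w_i\ge1\}.
\]
Let $\hat\rb:=\zb-\G\hat\w$ be the residual.

\head{The comparison inequality}
Let $\Pi$ clip each entry of a vector to $[0,2]$. For $\h\sim\Nn(0,\Id_n)$ and $t>0$, define
\[
\W_t:=\Pi(\h/t),\qquad X_t:=t^2\big(s^2+\|\W_t\|^2\big).
\]
As usual, $\chi_k$ denotes the length of a standard normal vector in $\R^k$.

\begin{lem}\label{lem:comp}
For all $m,n\ge1$ and all Borel sets $\Bc\subset[0,2]^n$ and $\Ic\subset\R$,
\begin{equation}\label{eq:comp}
\Pro(\chi^2_{m+1}\in\Ic)\;\Pro(\hat\w\in\Bc,\ \hat\rb\neq0)\ \le\ 2(s^2+4n)\int_0^\infty t\;\Pro(\W_t\in\Bc,\ X_t\in\Ic)\dd t .
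\end{equation}
\end{lem}

The set $\Bc$ will describe an atypical error rate, and $\Ic$ will pin down $t$. Taking $\Ic=\R$ shows that, almost surely on $\{\hat\rb\ne0\}$, no $\hat\w_i$ equals $1$. This is why the convention for $\sign(0)$ does not matter. The next four steps prove the lemma.

\head{Optimality on one face}
The box is the disjoint union of the faces
\[
F=\{\w:\ \w_S\in(0,2)^S,\ \w_J=\bb\},\qquad S\subset\{1,\dots,n\},\quad J=S^c,\quad \bb\in\{0,2\}^J .
\]
Write $\G_S,\G_J$ for the corresponding blocks of columns; empty blocks are to be ignored. If $\hat\w\in F$, then $\G_S^T\hat\rb=0$. Almost surely, any $m$ or fewer columns of $\G$ are linearly independent. Hence $\hat\rb\ne0$ forces $|S|<m$.

Fix a face with $d:=m-|S|\ge1$, and set
\[
a:=\sqrt{s^2+\|\bb\|^2},\qquad \qb:=(\zb-\G_J\bb)/a .
\]
The vector $\qb$ is standard normal and independent of $\G_S$. With $\G_S^\dagger=(\G_S^T\G_S)^{-1}\G_S^T$, let
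\[
\vb:=a\,\G_S^\dagger\qb,\qquad \rb:=\qb-\G_S\G_S^\dagger\qb,\qquad \beta:=\|\rb\|,\qquad \ub:=\rb/\beta .
\]
If $\hat\w\in F$, then $\G_S^T\hat\rb=0$ gives $\hat\w_S=\vb$ and $\hat\rb=a\rb$. By optimality in the remaining coordinates, $\hat\w\in F\cap\Bc$ implies the event
\[
E_F:=\Big\{(\vb,\bb)\in F\cap\Bc,\quad (\G_J^T\ub)_j\le0\text{ if }\bb_j=0,\quad (\G_J^T\ub)_j\ge0\text{ if }\bb_j=2\Big\}.
\]

\head{The law of the optimality conditions}
Three facts determine the law of $(\vb,\G_J^T\ub)$.

\begin{itemize}
\item[(i)] Given $\G_S$, the vectors $\vb$ and $\rb$ are functions of orthogonal components of $\qb$, and $\beta\sim\chi_d$. As this law does not depend on $\G_S$, the variable $\beta$ is independent of $\vb$.

\item[(ii)] The vector $\vb$ has the law of $a\g/\alpha$, where $\g\sim\Nn(0,\Id_{|S|})$ and $\alpha\sim\chi_{d+1}$ are independent. Indeed, let $\tb$ be a unit vector. Given $\G_S$, the variable $\tb^T\vb/a$ is centered normal with variance $\tb^T(\G_S^T\G_S)^{-1}\tb$. By rotation invariance, this variance has the law of the first diagonal entry of $(\G_S^T\G_S)^{-1}$. That entry is the inverse squared distance from the first column of $\G_S$ to the span of the others, so its law is $1/\chi^2_{d+1}$. Thus $\vb/a$ and $\g/\alpha$ have the same one-dimensional projections in law, and hence the same law.

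\item[(iii)] The Gaussian matrix $\Z:=\G_J+\qb\bb^T/a$ is uncorrelated with $(\qb,\G_S)$, and so independent of it. Its rows are iid $\Nn(0,\Id-\bb\bb^T/a^2)$. Since $\ub$ is a unit vector determined by $(\qb,\G_S)$, the vector $\eb:=\Z^T\ub$ is $\Nn(0,\Id-\bb\bb^T/a^2)$ and independent of $(\vb,\beta)$. Since $\qb^T\ub=\beta$, we have $\G_J^T\ub=\eb-\beta\bb/a$.
\end{itemize}
To compute $\Pro(E_F)$, we may therefore take
\[
\vb=a\g/\alpha,\qquad \G_J^T\ub=\eb-\beta\bb/a,\qquad\text{with }\g,\eb,\alpha,\beta\text{ independent}.
\]

\head{Optimality as clipping}
Put
\[
t:=\alpha/a,\qquad \h':=\big(\g,\ \eb+(\alpha-\beta)\bb/a\big)\in\R^S\times\R^J .
\]
Then $\h'/t=(\vb,\ \bb+\G_J^T\ub/t)$, so $E_F$ is exactly the event $\Pi(\h'/t)\in F\cap\Bc$. On this event,
\[
t^2\big(s^2+\|\Pi(\h'/t)\|^2\big)=t^2\big(a^2+\|\vb\|^2\big)=\alpha^2+\|\g\|^2 .
\]
Regard $\g$ as the first $|S|$ coordinates of a standard normal vector in $\R^{m+1}$, and $\alpha$ as the length of its other $d+1$ coordinates. The length and the direction of this vector are independent, and $\g/\alpha$ depends only on the direction. So $\alpha^2+\|\g\|^2\sim\chi^2_{m+1}$ is independent of $E_F$, and
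\begin{equation}\label{eq:exact}
\Pro(\chi^2_{m+1}\in\Ic)\,\Pro(E_F)=\Pro\Big(\Pi(\h'/t)\in F\cap\Bc,\ \ t^2\big(s^2+\|\Pi(\h'/t)\|^2\big)\in\Ic\Big).
\end{equation}

\head{Replacing $\alpha-\beta$ by a Gaussian}
The density of $\chi_k$ is $x^{k-1}e^{-x^2/2}/c_k$, where $c_1=\sqrt{\pi/2}$, $c_2=1$ and $c_{k+2}=kc_k$. Hence $c_dc_{d+1}=\sqrt{\pi/2}\,(d-1)!$, and the joint density of $(\alpha,\beta)$ on $(0,\infty)^2$ is
\begin{equation}\label{eq:key}
\frac{\alpha^d\beta^{d-1}e^{-(\alpha^2+\beta^2)/2}}{\sqrt{\pi/2}\,(d-1)!}
\ =\ 2\alpha\,p(\alpha-\beta)\cdot\frac{(\alpha\beta)^{d-1}e^{-\alpha\beta}}{(d-1)!}
\ \le\ 2\alpha\,p(\alpha-\beta),
\end{equation}
because the last fraction is a Poisson probability.

Write the right side of \eqref{eq:exact} as an integral over $(\alpha,\beta)$, apply \eqref{eq:key}, and extend the range of $\beta$ to $\R$. For each fixed $\alpha$, this replaces $\alpha-\beta$ by a standard normal variable $\nu$ independent of $(\g,\eb)$. The vector $\eb+\nu\bb/a$ has covariance $(\Id-\bb\bb^T/a^2)+\bb\bb^T/a^2=\Id$, so $\h'$ is replaced by a standard normal vector. Since $2\alpha\dd\alpha=2a^2t\dd t$, we obtain
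\[
\Pro(\chi^2_{m+1}\in\Ic)\,\Pro(E_F)\le 2a^2\int_0^\infty t\;\Pro(\W_t\in F\cap\Bc,\ X_t\in\Ic)\dd t .
\]
Now use $a^2\le s^2+4n$ and sum over the faces with $|S|<m$. They are disjoint, so \eqref{eq:comp} follows. \qed

\head{The residual does not vanish}
The hypothesis $\delta>1/2$ is needed only to make the following bound small.

\begin{lem}\label{lem:wendel}
$\Pro(\hat\rb=0)\le\Pro\big(\mathrm{Binomial}(n,\tfrac12)\ge m\big)$.
\end{lem}

\begin{proof}
If $\hat\rb=0$, then $\zb$ lies in the cone $K:=\G\,[0,\infty)^n$. For $|S|<m$, put $\cb_S:=\G_S^\dagger\zb$ and $\rb_S:=\zb-\G_S\cb_S$. Almost surely $\rb_S\ne0$, and the $n$ entries of $(\cb_S,\ \G_{S^c}^T\rb_S)$ are nonzero. Negating a column of $\G$ flips the sign of the corresponding entry and of no other. So the event $C_S$ that $\cb_S>0$ and $\G_{S^c}^T\rb_S<0$ entrywise has probability $2^{-n}$.

On $C_S$, the point $\G_S\cb_S$ lies in $K$ and is orthogonal to $\rb_S$, and $\G^T\rb_S\le0$. This point is therefore the projection of $\zb$ onto $K$, and $\zb\notin K$. The projection determines $S$, as the set of columns orthogonal to its residual. Thus the events $C_S$ are disjoint, and $\Pro(\zb\notin K)\ge2^{-n}\sum_{k<m}\binom nk$.
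\end{proof}

\head{Identifying $\tau_*$}
With $h_+=\max\{h,0\}$, we have $X_t=n\sigma^2t^2+\sum_i\min\{(\h_i)_+,2t\}^2$. Hence
\[
D(t):=\frac{\E X_t}{n}=\sigma^2t^2+\E\min\{(\h_1)_+,2t\}^2=\sigma^2t^2+\frac12-\int_{2t}^\infty(h^2-4t^2)\,p(h)\dd h .
\]
The middle expression shows that $D$ increases continuously and strictly from $0$ to $\infty$. Let $t_*$ be the solution of $D(t_*)=\delta$. Differentiating \eqref{eq:f} gives
\[
2f'(\tau)=\delta-\frac12-\frac{\sigma^2}{\tau^2}+\int_{2/\tau}^\infty\Big(h^2-\frac4{\tau^2}\Big)p(h)\dd h=\delta-D(1/\tau).
\]
So $f'$ is strictly increasing, and $\tau_*=1/t_*$ is the unique minimizer of $f$.

\head{Computing the $\BER$}
Fix $\eps>0$. Since $D^{-1}$ and $Q$ are continuous, there is $\eta>0$ such that
\begin{equation}\label{eq:eta}
|D(t)-\delta|\le2\eta\quad\Longrightarrow\quad|Q(t)-Q(t_*)|\le\eps/2 .
\end{equation}
Apply Lemma \ref{lem:comp} with
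\[
\Bc=\Big\{\w\in[0,2]^n:\ \Big|\tfrac1n\#\{i:\w_i\ge1\}-Q(t_*)\Big|>\eps\Big\},\qquad \Ic=[n(\delta-\eta),\,n(\delta+\eta)].
\]
Since $X_t\ge n\sigma^2t^2$, the integrand in \eqref{eq:comp} vanishes for $t>L:=\sqrt{\delta+\eta}/\sigma$. For each $t\le L$, we use Hoeffding's inequality in one of two ways.
\begin{itemize}
\item If $|D(t)-\delta|>2\eta$, then $X_t\in\Ic$ forces $|X_t/n-D(t)|>\eta$. The iid summands in $X_t$ lie in $[0,4L^2]$, so this has probability at most $2e^{-n\eta^2/(8L^4)}$.
\item If $|D(t)-\delta|\le2\eta$, then by \eqref{eq:eta} the event $\W_t\in\Bc$ forces $|\frac1n\#\{i:\h_i\ge t\}-Q(t)|>\eps/2$. This has probability at most $2e^{-n\eps^2/2}$.
\end{itemize}
By the law of large numbers, $\Pro(\chi^2_{m+1}\in\Ic)\ge1/2$ for large $n$. Let $c:=\min\{\eta^2/(8L^4),\,\eps^2/2\}$. Lemmas \ref{lem:comp} and \ref{lem:wendel}, with Hoeffding's inequality for the binomial tail, give for large $n$
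\[
\Pro\big(|\BER-Q(t_*)|>\eps\big)\ \le\ 4n(\sigma^2+4)L^2e^{-cn}+2e^{-2n(m/n-1/2)^2}.
\]
Both terms are exponentially small, because $m/n\to\delta>1/2$. As $0\le\BER\le1$ and $\eps$ is arbitrary, $P_e\to Q(t_*)=Q(1/\tau_*)$. This proves Theorem \ref{thm:main}. \qed

\section{Discussion and Conclusion}\label{sec:conc}

The error probability of the BRO follows from ordinary least squares on each face of the box and the inequality \eqref{eq:key}. The equation for $\tau_*$ also gains a direct meaning: $D(1/\tau_*)=\delta$ says that a $\chi^2_{m+1}$ variable is close to $m$. Two further conclusions of \cite{TAXH,TXH} follow with little extra work.

The first is the limiting empirical distribution. Let $\psi:[0,2]\to\R$ be any bounded Borel function. The map $t\mapsto\E\,\psi(\Pi(\h_1/t))$ is continuous, because the density of $\h_1/t$ varies continuously in $L^1$. Using this map in place of $Q$ in the last step shows that $\frac1n\sum_i\psi(\hat\w_i)\to\E\,\psi(\Pi(\tau_*\h_1))$ in probability.

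The second is the asymptotic independence of errors. All minimizers have the same residual, and when it is nonzero the minimizer is almost surely unique. Indeed, the midpoint of two minimizers is a minimizer whose set $S$ contains every coordinate where they differ, and $\G_S$ is injective since $|S|<m$. The entries of $\hat\w$ are therefore exchangeable on $\{\hat\rb\ne0\}$. For fixed $k$, the probability that $k$ given bits are all wrong is then
\[
\E\left[\binom{n\,\BER}{k}\Big/\binom nk\right]+o(1)\ \longrightarrow\ Q(1/\tau_*)^k .
\]

The argument relies on the quadratic loss and on the flat faces of the box. It does not replace the Convex Gaussian Min-max Theorem for general losses and constraints.

\begin{thebibliography}{99}\small

\bibitem{TAXH} C.~Thrampoulidis, E.~Abbasi, W.~Xu and B.~Hassibi, ``BER analysis of the box relaxation for BPSK signal recovery,'' in \emph{Proc.\ IEEE ICASSP}, 2016. arXiv:1510.01413.

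\bibitem{TXH} C.~Thrampoulidis, W.~Xu and B.~Hassibi, ``Symbol error rate performance of box-relaxation decoders in massive MIMO,'' \emph{IEEE Trans.\ Signal Process.}, vol.~66, 2018. arXiv:1711.11215.

\bibitem{HL} H.~Hu and Y.~M.~Lu, ``The limiting Poisson law of massive MIMO detection with box relaxation,'' 2020. arXiv:2006.08416.

\bibitem{TOH} C.~Thrampoulidis, S.~Oymak and B.~Hassibi, ``Regularized linear regression: A precise analysis of the estimation error,'' in \emph{Proc.\ 28th Conference on Learning Theory}, 2015.

\bibitem{Sto} M.~Stojnic, ``A framework to characterize performance of LASSO algorithms,'' 2013. arXiv:1303.7291.

\bibitem{Gor} Y.~Gordon, ``Some inequalities for Gaussian processes and applications,'' \emph{Israel J.\ Math.}, vol.~50, pp.~265--289, 1985.

\bibitem{Hoe} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J.\ Amer.\ Statist.\ Assoc.}, vol.~58, pp.~13--30, 1963.

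\bibitem{MBB} A.~Maillard, G.~Ben~Arous and G.~Biroli, ``Landscape complexity for the empirical risk of generalized linear models,'' 2019. arXiv:1912.02143.

\bibitem{AMS} K.~Asgari, A.~Montanari and B.~Saeed, ``Local minima of the empirical risk in high dimension: General theorems and convex examples,'' 2025. arXiv:2502.01953.

\bibitem{Zhou} Q.~Zhou, ``Monte Carlo simulation for Lasso-type problems by estimator augmentation,'' \emph{J.\ Amer.\ Statist.\ Assoc.}, vol.~109, 2014. arXiv:1401.4425.

\bibitem{MT} M.~B.~McCoy and J.~A.~Tropp, ``From Steiner formulas for cones to concentration of intrinsic volumes,'' \emph{Discrete Comput.\ Geom.}, vol.~51, 2014. arXiv:1308.5265.

\bibitem{Wen} J.~G.~Wendel, ``A problem in geometric probability,'' \emph{Math.\ Scand.}, vol.~11, pp.~109--111, 1962.

\bibitem{DT} D.~L.~Donoho and J.~Tanner, ``Counting the faces of randomly-projected hypercubes and orthants, with applications,'' \emph{Discrete Comput.\ Geom.}, vol.~43, pp.~522--541, 2010.

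\end{thebibliography}

\end{document}
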